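# On the optimal regularity of the generalised golden ratio function

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalised golden ratio $\mathcal G(A)$ of a finite set $A$ of real digits is the base at which non-trivial unique expansions first appear. Baker and Steiner proved that it is continuous on alphabets of a fixed size. We show that $\mathcal G$ is locally Lipschitz and extends continuously to alphabets with colliding digits. On normalised alphabets with at least three digits, the modulus of continuity of $1/\mathcal G$ has exact order $\sqrt{t/\log(1/t)}$, with constants independent of the number of digits. The closure of the set where $\mathcal G$ is not differentiable has Hausdorff codimension exactly one, and $\mathcal G$ is real analytic and algebraic everywhere else. Furthermore, $\mathcal G$ has bounded variation on every line segment, and its gradient lies in $L^p$ precisely when $p<2$. Lastly, we find all limits of $\mathcal G$ along convergent sequences of alphabets of varying size.

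*Mathematics Subject Classification* 2020: 11A63, 26A16, 28A80, 37B10.

*Key words and phrases*: Unique expansions, generalised golden ratios, modulus of continuity.

## 1 Introduction and statement of results

An alphabet is a set $A=\{a_0,\dots,a_d\}$ of real numbers with $d\ge1$ and $a_0<\dots<a_d$. Following Rényi [12], a representation $x=\sum_{n\ge1}x_n\beta^{-n}$ with $\beta>1$ and $x_n\in A$ is called a $\beta$-expansion of $x$. The constant sequences $\overline{a_0}$ and $\overline{a_d}$ are always the only expansions of their values, and we call them trivial. For $A=\{0,1\}$, other unique expansions appear when $\beta$ passes the golden ratio; see Erdős, Joó and Komornik [5] and Daróczy and Kátai [4].

Komornik, Lai and Pedicini [7] showed that every alphabet has such a threshold $\mathcal G(A)$, its generalised golden ratio. It is invariant under affine maps of $A$ and satisfies
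$$\mathcal G(A)\le q(A):=1+\frac{a_d-a_0}{\max_k g_k},\qquad\text{where } g_k:=a_k-a_{k-1}.$$
It therefore suffices to study $\mathcal G$ on the interior $P_d^\circ$ of the $(d-1)$-dimensional simplex
$$P_d:=\{\mathbf a=(a_0,\dots,a_d):0=a_0\le a_1\le\dots\le a_d=1\},$$
which we equip with the maximum norm. By a *periodic equation* we mean one of
$$\sum_{n=1}^\infty\frac{a_{v_n}}{\beta^n}=g_k,\qquad \sum_{n=1}^\infty\frac{1-a_{v_n}}{\beta^n}=g_k,$$
where $1\le k\le d$ and $(v_n)$ is a purely periodic sequence in $\{0,\dots,d\}$. Its solution $\beta$ is a real analytic and algebraic function of $\mathbf a\in P_d^\circ$.

Ternary alphabets were treated in [7], and again by Baker and Steiner [2], who also considered general $d$. The next theorem collects their results on regularity. Its first assertion, and the statements on dimension, variation and the derivative, are from [2].

**Theorem KLP–BS.** *For each $d$, the function $\mathcal G$ is continuous on $P_d^\circ$. For $d=2$ it has bounded variation and unbounded derivative, and there is a relatively closed set $\mathfrak M\subset P_2^\circ$ with the following properties.*

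- *$\mathfrak M$ has Hausdorff dimension $0$ and no isolated points.*
- *Each component of $P_2^\circ\setminus\mathfrak M$ is divided by a corner of $\mathcal G$ into two intervals, on each of which $\mathcal G$ solves a periodic equation.*

Further work concerns ternary alphabets (Kwon [9]), consecutive integers (Baker [1]), and two digits with two bases (Komornik, Steiner and Zou [8]). For $d\ge3$ we know of no published regularity result beyond continuity.

Our first theorem gives the exact order of the modulus of continuity. Put
$$\omega(t):=\sqrt{\frac{t}{\log(e/t)}}\quad(0<t\le1),\qquad\omega(0):=0.$$

**Theorem 1.** *For every $d$, the function $\mathcal G$ is locally Lipschitz on $P_d^\circ$ and extends continuously to $P_d$. For all $\mathbf a,\mathbf b\in P_d$,*
$$\Big|\frac1{\mathcal G(\mathbf a)}-\frac1{\mathcal G(\mathbf b)}\Big|\le14\,\omega(\|\mathbf a-\mathbf b\|).\tag{1.1}$$
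*Conversely, there is an absolute constant $\kappa>0$ such that, for all $d\ge2$ and $t\in(0,1]$, the left side is at least $\kappa\,\omega(t)$ for some $\mathbf a,\mathbf b\in P_d^\circ$ with $\|\mathbf a-\mathbf b\|\le t$.*

Since $1<\mathcal G\le d+1$, the modulus of $\mathcal G$ itself has order $\omega$ for each $d\ge2$. In particular, its best global Hölder exponent is $1/2$.

Near most alphabets, much more is true. Let $\mathfrak N_d\subset P_d^\circ$ be the set where $\mathcal G$ is not differentiable.

**Theorem 2.** *Let $d\ge2$. Then $\dim_H\mathfrak N_d=\dim_H\overline{\mathfrak N_d}=d-2$. On each connected component of $P_d^\circ\setminus\overline{\mathfrak N_d}$, the function $\mathcal G$ is the solution of a single periodic equation. In particular, it is real analytic there.*

Bounded variation also persists for all $d$, and we obtain the exact Sobolev exponent.

**Theorem 3.** *Let $d\ge2$. The total variation of $1/\mathcal G$ on any line segment in $P_d$ is at most $6$. For $p\ge1$, we have $\nabla\mathcal G\in L^p(P_d^\circ)$ if and only if $p<2$.*

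As (1.1) is uniform in $d$, we can also let the size of the alphabet vary. For $R\subset A$, consider the infimum of the bases in which some non-trivial unique expansion over $A$ avoids the digits in $R$. Let $\mathcal G_R(A)$ be the minimum of this infimum and $q(A)$.

**Theorem 4.** *The possible limits of $\mathcal G(A_n)$, for alphabets $A_n$ of arbitrary sizes converging to an alphabet $A$ in the Hausdorff metric, are exactly the numbers $\mathcal G_R(A)$, $R\subset A$. Thus $\mathcal G$ is lower semicontinuous on the space of all alphabets, and it is continuous at $A$ if and only if $\mathcal G(A)=q(A)$.*

The four theorems are proved in Sections 2 to 5. The constants $14$ and $6$ are not optimised, and we leave open whether $\mathfrak N_d$ is itself closed in $P_d^\circ$.

## 2 The modulus of continuity of $\mathcal G(A)$

### 2.1 Admissible sequences

We record digits by their indices. Let $\Omega=\{0,\dots,d\}^{\mathbb N}$, with the lexicographic order and the shift $\sigma$. A subshift is a non-empty closed set $M\subset\Omega$ with $\sigma M\subset M$. The sequences $\overline0$ and $\overline d$ are trivial, and a set is non-trivial if it contains some other sequence. For $\mathbf a\in P_d$, $\beta>1$ and $\mathbf v\in\Omega$, set
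$$F^+_{\mathbf v}(\mathbf a,\beta)=\sum_{n=1}^\infty\frac{a_{v_n}}{\beta^n},\qquad F^-_{\mathbf v}(\mathbf a,\beta)=\sum_{n=1}^\infty\frac{1-a_{v_n}}{\beta^n}.$$

A *constraint* is a triple $c=(k,\pm,\mathbf v)$ with *index* $k\in\{1,\dots,d\}$ and *tail* $\mathbf v\in\Omega$. Its *type* is $(k,\pm)$, and its function is
$$\phi_c=g_k-F^\pm_{\mathbf v}.$$
The constraints of a set $M\subset\Omega$ are the triples $(k,+,\mathbf v)$ with $(k-1)\mathbf v\in M$ and $(k,-,\mathbf v)$ with $k\mathbf v\in M$. The constraints of a sequence are those of its orbit. Reflecting the alphabet and replacing each letter $j$ by $d-j$ exchanges the two signs; we refer to this as symmetry.

Pedicini's criterion [11] (see also [7, Theorem 2.2]) takes the following form.

**Theorem P.** *Let $\mathbf a\in P_d^\circ$ and $1<\beta\le q(\mathbf a)$. The expansion $(a_{u_n})$ is unique if and only if $\phi_c(\mathbf a,\beta)>0$ for all constraints $c$ of $\mathbf u$.*

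Let $X=X(\mathbf a,\beta)$ be the subshift of all sequences whose constraints satisfy $\phi_c(\mathbf a,\beta)\ge0$. It increases with $\beta$, and the relation $\mathbf u\in X(\mathbf a,\beta)$ is closed in $(\mathbf u,\mathbf a,\beta)$. If $g_k$ is a largest gap, then $k\overline0\in X(\mathbf a,q(\mathbf a))$. For $\mathbf a\in P_d^\circ$, an inequality $\phi_c\ge0$ becomes strict when $\beta$ increases. Theorem P and the bound $\mathcal G\le q$ therefore give
$$\mathcal G(\mathbf a)=\inf\{\beta>1:X(\mathbf a,\beta)\text{ is non-trivial}\}.\tag{2.1}$$
We use (2.1) to define $\mathcal G$ on all of $P_d$. The bound $\mathcal G\le q$ remains valid.

The following quantities depend on $(\mathbf a,\beta)$:
$$\pi(\mathbf v)=(\beta-1)F^+_{\mathbf v}\in[0,1],\quad h_k=(\beta-1)g_k,\quad H_j=h_1+\dots+h_j,\quad\eta=1-\max_kh_k=\frac{q-\beta}{q-1}.$$
They satisfy $\beta=1+H_d$ and
$$\beta\,\pi(j\mathbf v)=H_j+\pi(\mathbf v).\tag{2.2}$$
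For $\mathbf v\in X$, we have $j\mathbf v\in X$ if and only if
$$\pi(\mathbf v)\le h_{j+1}\ \text{ when }j<d,\qquad\pi(\mathbf v)\ge1-h_j\ \text{ when }j>0,\tag{2.3}$$
or equivalently
$$\beta\,\pi(j\mathbf v)\le H_{j+1}\ \text{ when }j<d,\qquad\beta\,\pi(j\mathbf v)\ge1+H_{j-1}\ \text{ when }j>0.\tag{2.4}$$
For $\beta<q(\mathbf a)$, let $X^*=X^*(\mathbf a,\beta)=\{\mathbf u\in X:\eta\le\pi(\mathbf u)\le1-\eta\}$. This closed set contains no trivial sequence.

**Lemma 2.1.** *We have $\sigma X^*\subset X^*$, and every non-trivial element of $X$ has a shift in $X^*$. If $\mathcal G(\mathbf a)<q(\mathbf a)$, then $X^*(\mathbf a,\mathcal G(\mathbf a))\ne\emptyset$. Moreover, $\mathcal G\ge3/2$ on $P_d$.*

*Proof.* Let $j\mathbf v\in X$. If $j>0$ then $\pi(\mathbf v)\ge\eta$, and if $j=0$ then $\pi(\mathbf v)\ge\pi(j\mathbf v)$. So the inequality $\pi\ge\eta$ holds after the first non-zero letter and is preserved by $\sigma$. With symmetry, this proves the first assertion. The second follows by compactness, letting $\beta\downarrow\mathcal G(\mathbf a)$. Finally, $q\ge2$, and $X^*\ne\emptyset$ forces $\eta\le1/2$, whence $\beta\ge1+\max_kh_k\ge3/2$. $\square$

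### 2.2 Perturbing the alphabet

As in [2], we transfer a sequence to a nearby alphabet and compensate by increasing the base. The next lemma measures the cost.

**Lemma 2.2.** *Let $\mathbf a,\mathbf b\in P_d$, $t=\|\mathbf a-\mathbf b\|$ and $\rho\ge1$. If $\mathbf v\in X(\mathbf a,\beta)$ has its first non-zero letter at position $n$, then*
$$\pi(\mathbf v)\ge\beta^{-n}\qquad\text{and}\qquad F^+_{\mathbf v}(\mathbf b,\rho\beta)\le\rho^{-n}(1+\beta t)\,F^+_{\mathbf v}(\mathbf a,\beta).$$

*Proof.* By (2.4), $\pi(\mathbf v)=\beta^{1-n}\pi(\sigma^{n-1}\mathbf v)\ge\beta^{-n}$. The first $n-1$ terms of $F^+_{\mathbf v}$ vanish for both alphabets. Hence $F^+_{\mathbf v}(\mathbf b,\rho\beta)\le\rho^{-n}F^+_{\mathbf v}(\mathbf b,\beta)$ and
$$F^+_{\mathbf v}(\mathbf b,\beta)-F^+_{\mathbf v}(\mathbf a,\beta)\le\frac{t\beta^{1-n}}{\beta-1}\le\beta t\,F^+_{\mathbf v}(\mathbf a,\beta).\qquad\square$$

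**Lemma 2.3.** *Let $\mathbf a,\mathbf b\in P_d^\circ$ and $\beta=\mathcal G(\mathbf a)$. Let $K\ge1$ satisfy $g_k(\mathbf a)\le Kg_k(\mathbf b)$ for every $k$ such that $h_k\ge\eta$ at $(\mathbf a,\beta)$. Then*
$$\mathcal G(\mathbf b)\le K\,(1+\beta\|\mathbf a-\mathbf b\|)\,\beta.$$

*Proof.* If $\beta=q(\mathbf a)$, the hypothesis covers all $k$, so $\mathcal G(\mathbf b)\le q(\mathbf b)\le Kq(\mathbf a)$. Otherwise take $\mathbf u\in X^*(\mathbf a,\beta)$. Each constraint $(k,\pm,\mathbf v)$ of $\mathbf u$ has $\mathbf v\in X^*$, so $h_k\ge\eta$ by (2.3). With $\rho=K(1+\beta\|\mathbf a-\mathbf b\|)$, Lemma 2.2 and symmetry give $F^\pm_{\mathbf v}(\mathbf b,\rho\beta)\le g_k(\mathbf a)/K\le g_k(\mathbf b)$. Thus $\mathbf u\in X(\mathbf b,\rho\beta)$. $\square$

### 2.3 Alphabets with one large gap

All our sharpness statements come from one family, which extends the ternary examples of [2, Theorem 4]. Let $d\ge2$, and let $\mathbf a\in P_d^\circ$ have gaps proportional to $(1,x,x_3,\dots,x_d)$, where
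$$0<x\le\tfrac18,\qquad\gamma:=2+x_3+\dots+x_d\le\tfrac{17}8.$$
Then $q(\mathbf a)=\gamma+x$. Put $\xi=(1-h_1)/h_1=(\gamma+x-\beta)/(\beta-1)$.

**Lemma 2.4.** *Let $n\ge2$ and $\beta>3/2$, and suppose that $x<\beta^{1-n}$ and $(1+x)\beta^{-n-1}<\xi$. Then $X(\mathbf a,\beta)$ is non-trivial if and only if*
$$\xi\le\frac1{\beta^n-1}\le x.\tag{2.5}$$

*Proof.* As $\xi>0$, we have $\beta<q$ and $h_2+\dots+h_d\le1/4$. By (2.3), a letter $j$ with $1<j<d$ would require $h_j+h_{j+1}\ge1$, so no such letter occurs. The letter $d$ must be followed by a value at least $3/4$, while sequences starting with $0$ or $1$ have value at most $1-1/\beta<3/4$. So $d$ can only be followed by $\overline d$, and $X^*\subset\{0,1\}^{\mathbb N}$.

For $\mathbf v\in\{0,1\}^{\mathbb N}$, write $f(\mathbf v)=\pi(\mathbf v)/h_1=\sum_iv_i\beta^{-i}$. Condition (2.3) reads $\xi\le f\le x$ after a $1$, and $f\le1$ after a $0$. If $X$ is non-trivial, then $X^*$ contains a sequence $1\mathbf v$. If the first $1$ of $\mathbf v$ is at position $m$, then $\beta^{-m}\le f(\mathbf v)\le(1+x)\beta^{-m}$, and the hypotheses force $m=n$. Repeating the argument gives $\mathbf v=\overline{0^{n-1}1}$, and (2.5) follows.

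Conversely, under (2.5) all shifts of $\overline{0^{n-1}1}$ satisfy $f\le(1+x)/\beta\le1$, so this sequence lies in $X$. $\square$

**Lemma 2.5.** *There is an absolute constant $n_0$ with the following property. For fixed $x_3,\dots,x_d$ there are disjoint closed intervals $J_n$, $n\ge n_0$, of length $|J_n|\asymp n\gamma^{-2n}$, such that $\mathcal G$ decreases from $\gamma+\gamma^{-n}/4$ to $\gamma$ as $x$ crosses $J_n$. The implied constants are absolute.*

*Proof.* Let $J_n$ be the set of numbers $x=1/(\beta^n-1)$ with $\gamma\le\beta\le\gamma+\gamma^{-n}/4$. Uniformly in this range, $\beta^n/\gamma^n\to1$ and $x\gamma^n\to1$ as $n\to\infty$, and $|dx/d\beta|\asymp n\gamma^{-n}$. This gives the disjointness and the lengths.

We have $\xi\le x$ because $\beta\ge\gamma\ge2$. Also
$$\xi\gamma^n\ge\frac3{4(\gamma-1)}-o(1)\ge\frac23-o(1),\qquad(1+x)\beta^{-n-1}\gamma^n\le\frac12+o(1).$$
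For large $n$, Lemma 2.4 thus applies to $\beta$ and to all nearby bases. Condition (2.5) holds at $\beta$ and fails for smaller bases, so $\mathcal G=\beta$. $\square$

*Proof of Theorem 1.* Lemma 2.3 shows that $\mathcal G$ is locally Lipschitz on $P_d^\circ$.

Let $\mathbf a,\mathbf b\in P_d$, $t=\|\mathbf a-\mathbf b\|>0$, $\omega=\omega(t)$ and $\beta=\mathcal G(\mathbf a)$. Note that $t\le\omega\le\sqrt t$. For (1.1) it suffices to show that $1/\beta-1/\mathcal G(\mathbf b)\le14\omega$. The quantities $\eta$ and $\pi$ are taken at $(\mathbf a,\beta)$.

Suppose first that $\eta\le4\beta\omega$. The map $z\mapsto z/(1+z)$ is increasing and $1$-Lipschitz on $[0,\infty)$. It sends $1/(\beta-1)$ to $1/\beta$, and $\max_kg_k(\mathbf b)$ to $1/q(\mathbf b)$. Since $\max_kg_k(\mathbf b)\ge(1-\eta)/(\beta-1)-2t$ and $\beta\ge3/2$,
$$\frac1\beta-\frac1{\mathcal G(\mathbf b)}\le\frac1\beta-\frac1{q(\mathbf b)}\le\frac\eta{\beta-1}+2t\le14\omega.$$

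Suppose now that $\eta>4\beta\omega$. Take $\mathbf u\in X^*(\mathbf a,\beta)$ and put $\rho=e^{10\beta\omega}$. We claim that $\mathbf u\in X(\mathbf b,\rho\beta)$. By symmetry, it is enough to check a constraint $(k,+,\mathbf v)$ of $\mathbf u$. Let $n$ be as in Lemma 2.2 and write $\pi(\mathbf v)=\beta\omega z$, so that $z>4$. That lemma gives $1/\omega\le\beta^{n+1}z$. Using $2\log\beta\le\beta$, we get
$$\frac t{2\omega^2}=\frac12\log\frac et\le\log\frac e\omega\le(n+1)\log\beta+1+\log z\le n\beta+z\le n\beta z.$$
Hence $s:=\beta t/\pi(\mathbf v)=t/(\omega z)$ satisfies $\beta t\le s\le\min\{1/4,\,2n\beta\omega\}$. With $F=F^+_{\mathbf v}(\mathbf a,\beta)$ we have $t\le sF$, so Lemma 2.2 yields
$$F^+_{\mathbf v}(\mathbf b,\rho\beta)\le e^{-5s}e^sF\le(1-2s)F\le g_k(\mathbf a)-2t\le g_k(\mathbf b).$$
This proves the claim. It follows that $1/\beta-1/\mathcal G(\mathbf b)\le(1-\rho^{-1})/\beta\le10\omega$, and (1.1) is proved.

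For the converse, fix $x_3,\dots,x_d$ and take the least $n\ge n_0$ with $|J_n|\le t$. The alphabets at the two ends of $J_n$ are at distance at most $|J_n|$, and their values of $1/\mathcal G$ differ by an amount of order $\gamma^{-n}$. If $n=n_0$, this is bounded below by an absolute constant. Otherwise $\omega(t)\le\omega(|J_{n-1}|)\asymp\gamma^{-n}$. $\square$

## 3 Analyticity of $\mathcal G(A)$

### 3.1 Statements

Until the proof of Theorem 2, we assume that $d\ge3$ and that all alphabets lie in $P_d^\circ$. Write $X_{\mathbf a}=X(\mathbf a,\mathcal G(\mathbf a))$, and similarly $X^*_{\mathbf a}$. Unless stated otherwise, $\beta=\mathcal G(\mathbf a)$.

A constraint $c$ of $X_{\mathbf a}$ is *tight* at $\mathbf a$ if $\phi_c(\mathbf a,\mathcal G(\mathbf a))=0$. In that case $\partial_\beta\phi_c>0$, so the equation $\phi_c=0$ defines an analytic function $\beta=\psi_c(\mathbf b)$ for $\mathbf b$ near $\mathbf a$. We call $\nabla\psi_c(\mathbf a)$ the *slope* of $c$. Two tight constraints have the same slope exactly when the differentials of their functions are linearly dependent. Let $\Lambda(\mathbf a)$ be the set of slopes at $\mathbf a$, and let
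$$E=\{\mathbf a\in P_d^\circ:\#\Lambda(\mathbf a)\ge2\}.$$

**Proposition 3.1.** *We have $\dim_HE\le d-2$.*

**Proposition 3.2.** *If $\mathbf a\notin E$, then $\mathcal G=\psi_c$ near $\mathbf a$ for a tight constraint $c$ with periodic tail. This tail is non-trivial if $\mathcal G(\mathbf a)<q(\mathbf a)$.*

**Proposition 3.3.** *If $\mathcal G$ is differentiable on a connected open set $B\subset P_d^\circ$, then it solves a single periodic equation on $B$.*

*Remark* 3.4. We shall use the following consequences of the continuity of $\mathcal G$. If $\mathbf a_i\to\mathbf a$ and $c_i$ is a constraint of $X_{\mathbf a_i}$, then a subsequence of $(c_i)$ converges to a constraint $c$ of $X_{\mathbf a}$. If the $c_i$ are tight, then so is $c$, and the slopes converge along that subsequence. Likewise, let $Y_N(\mathbf a)$ be the subshift of sequences whose factors of length $N$ all occur in $X_{\mathbf a}$. Then $X_{\mathbf b}\subset Y_N(\mathbf a)$ for all $\mathbf b$ near $\mathbf a$.

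### 3.2 Hausdorff dimension of $E$

**Lemma 3.5.** *Every non-trivial subshift $M\subset\Omega$ has a constraint $c$ with $\phi_c(\mathbf a,\mathcal G(\mathbf a))\le0$.*

*Proof.* The constraints of $M$ form a compact set. If all their functions were positive, they would remain so in a slightly smaller base, contrary to (2.1). $\square$

**Lemma 3.6.** *On $X_{\mathbf a}$, the map $\pi$ is non-decreasing and at most two-to-one. It is injective on periodic sequences, and on all of $X_{\mathbf a}$ if $\beta<q$. Sequences with different first letters have values at least $\eta/\beta$ apart.*

*Proof.* By (2.2), common prefixes may be removed. So let $j\mathbf v,j'\mathbf v'\in X_{\mathbf a}$ with $j<j'$. By (2.4),
$$\beta\pi(j\mathbf v)\le H_{j+1}\le1+H_j-\eta\le\beta\pi(j'\mathbf v')-\eta.$$
If the two values are equal, then $\eta=0$, and (2.2) gives $\pi(\mathbf v)=1$ and $\pi(\mathbf v')=0$. The smaller sequence then ends in $j\overline d$ with $j<d$, and the larger one ends in $\overline0$. All assertions follow. $\square$

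The tail of a tight constraint of index $k$ has value $h_k$ or $1-h_k$. So there are finitely many tight constraints, and $\Lambda(\mathbf a)$ is finite. By Lemma 3.5, every non-trivial periodic orbit in $X_{\mathbf a}$ has a tight constraint. Hence $X_{\mathbf a}$ has finitely many periodic points.

The next proof adapts the classical link between entropy and periodic orbits of piecewise monotone maps; see Misiurewicz and Szlenk [10] and Hofbauer [6].

**Lemma 3.7.** *The subshift $X_{\mathbf a}$ has topological entropy zero.*

*Proof.* Let $p$ be the number of its periodic points, fix $N$, and put $K=(d+1)^N$. For a word $w$, let $[w]$ be the set of sequences of $X_{\mathbf a}$ starting with $w$, and let $\mathcal F(w)=\{\mathbf v:w\mathbf v\in X_{\mathbf a}\}$. By (2.2), (2.3) and Lemma 3.6, $\mathcal F(w)$ is an order interval of $X_{\mathbf a}$. So at most two cylinders of length $N$ meet $\mathcal F(w)$ without being contained in it.

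Consider a word $w_1\cdots w_m$ of $X_{\mathbf a}$, cut into blocks of length $N$. Call $j$ *full* if $[w_j]\subset\mathcal F(w_1\cdots w_{j-1})$. If $j$ is full and $w_i=w_j$ with $i<j$, then prefixing by $w=w_i\cdots w_{j-1}$ maps $[w_j]$ into itself. Therefore $\overline w\in X_{\mathbf a}$.

Read the blocks from left to right. On reaching a full index $i$, let $j\ge i$ be the last full index with $w_j=w_i$, call $[i,j]$ a run, and continue from $j+1$. Different runs start with different blocks, so there are at most $K$ runs. A run has at most $m^2$ possible positions and, by the previous paragraph, at most $pK$ possible contents for each position. A block outside the runs has at most two possible values once the earlier blocks are known.

Thus $X_{\mathbf a}$ has at most $2^m(1+m^2pK)^K$ words of length $mN$. Its entropy is at most $(\log2)/N$ for every $N$. $\square$

This lemma replaces the count of Sturmian words in the covering argument of [2, Theorem 3].

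*Proof of Proposition 3.1.* Give $\Omega$ the metric $(3/4)^n$, where $n$ is the first position at which two sequences differ. Let $\mathcal T$ be the space of triples $(\mathbf a,c,c')$ such that $c$ and $c'$ are tight at $\mathbf a$ with different slopes. Fix $\varepsilon>0$ and one such triple. By Lemma 3.7, we can choose $N$ so that $Y=Y_N(\mathbf a)$ has upper box dimension at most $\varepsilon$. By Remark 3.4, all nearby triples have their tails in $Y$.

Complete $\phi_c,\phi_{c'}$ by $d-2$ of the coordinates $a_1,\dots,a_{d-1},\beta$ to a map into $\mathbb R^d$ with invertible differential at $(\mathbf a,\mathcal G(\mathbf a))$. Let $\Phi_\tau$ be the same map with the two tails replaced by $\tau\in Y^2$. Its differential depends continuously on $\tau$. So there are $\delta>0$ and a small ball $V\subset\{\beta>4/3\}$ around $(\mathbf a,\mathcal G(\mathbf a))$ such that
$$|\Phi_\tau(\mathbf x)-\Phi_\tau(\mathbf y)|\ge\delta|\mathbf x-\mathbf y|\qquad(\mathbf x,\mathbf y\in V)$$
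for all $\tau$ close to the original pair of tails. Moreover, $\Phi_\tau(\mathbf y)$ is Lipschitz in $\tau$, uniformly on $V$. Hence
$$\delta|\mathbf x-\mathbf y|\le|\Phi_\tau(\mathbf x)-\Phi_{\tau'}(\mathbf y)|+C\operatorname{dist}(\tau,\tau').$$

For triples in $\mathcal T$, the first two components of $\Phi$ vanish. So, near the chosen triple, the alphabet is a Lipschitz function of $\tau\in Y^2$ and $d-2$ real coordinates. These alphabets form a set of dimension at most $d-2+2\varepsilon$. Countably many such neighbourhoods cover the separable metric space $\mathcal T$, and $\varepsilon$ is arbitrary. $\square$

### 3.3 Calculating $\mathcal G$ outside $E$

**Lemma 3.8.** *Let $c\ne c'$ be tight at $\mathbf a$ with the same slope. Then they have the same index. If $\mathcal G(\mathbf a)<q(\mathbf a)$, then they have opposite signs, their tails lie in $\{0,d\}^{\mathbb N}$, and $\phi_c=\phi_{c'}$ identically.*

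*Proof.* With $\beta$ fixed, the function of a constraint $(k,\pm,\mathbf v)$ is the linear form $g_k-\sum_{m=1}^d\lambda_mg_m$ in the gaps, where
$$\lambda_m=\sum_{n:\,v_n\ge m}\beta^{-n}\ \text{ for the sign }+,\qquad\lambda_m=\sum_{n:\,v_n<m}\beta^{-n}\ \text{ for the sign }-.$$

For a tight constraint, $\lambda_m>0$ for some $m\ne k$. To see this, assume by symmetry that the sign is $+$. Then $\lambda_1>0$, so a counterexample has $k=1$, $\lambda_2=0$ and $\lambda_1=1$. Thus $\mathbf v$ contains the letter $1$, and $h_1+h_2\ge1$ by (2.3). As $d\ge3$, this gives $\beta>2$ and $\lambda_1<1$, a contradiction. Since the form vanishes at the positive gap vector of $\mathbf a$, it has exactly one positive coefficient, that of $g_k$.

Equality of slopes means that $d\phi_c=\theta\,d\phi_{c'}$ with $\theta>0$. The form of $c$ then agrees with $\theta$ times the form of $c'$ on vectors with sum zero. They also agree at the gap vector of $\mathbf a$, and hence everywhere. So the indices are equal.

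Now let $\beta<q$. As $\pi$ is injective, the signs are opposite, say $c=(k,+,\mathbf v)$ and $c'=(k,-,\mathbf w)$. Then $\pi(\mathbf v)=h_k=1-\pi(\mathbf w)$. By (2.4), a sequence in $X_{\mathbf a}$ starts with $0$ exactly when its value is less than $1/\beta$, and with $d$ exactly when its value exceeds $1-1/\beta$. If two values sum to $1$, one sequence therefore starts with $0$ if and only if the other starts with $d$. In that case the values of their shifts again sum to $1$. This leaves two possibilities.

(a) We have $v_n\in\{0,d\}$ and $w_n=d-v_n$ for all $n$.

(b) For some $n$, neither $v_n$ nor $w_n$ lies in $\{0,d\}$, and $\pi(\sigma^{n-1}\mathbf v)+\pi(\sigma^{n-1}\mathbf w)=1$.

In case (a), $F^+_{\mathbf v}=F^-_{\mathbf w}$ identically and we are done. We show that (b) is impossible.

The coefficients $\lambda_m$ of $c$ are non-increasing, the coefficients $\lambda'_m$ of $c'$ are non-decreasing, and $\lambda_m=\theta\lambda'_m$ for $m\ne k$. So both are constant on $\{m:m\ne k\}$. If $1<k<d$, then $\lambda_1=\lambda_d$, which excludes (b). By symmetry we may thus assume that $k=1$. Then $\lambda_2=\lambda_d>0$ and $\lambda'_2=\lambda'_d$. So $\mathbf v,\mathbf w\in\{0,1,d\}^{\mathbb N}$, and $d$ occurs in $\mathbf v$.

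By Lemma 2.1, $\mathbf v$ does not end in $\overline d$, so some $d$ is followed by $0$ or $1$. This gives $\beta(1-h_d)\le H_2\le\beta-1-h_d$, that is, $h_d\ge1/(\beta-1)$. In case (b) we have $v_n=w_n=1$, so (2.4) gives
$$\frac\beta2\le H_2\le\beta-1-\frac1{\beta-1}.$$
Hence $\beta\ge3$ and $h_1+h_2\ge3/2$, so $h_1,h_2>1/2$. Then $\beta\pi(\mathbf v)=\beta h_1>h_1+1>H_2$. This forces $v_1=d$, and so $h_1>1-1/\beta$. We conclude that
$$1-h_1<\frac1\beta<\frac{h_1}{\beta-1}=\pi(\overline1)<\frac12<h_2.$$
This contradicts Lemma 3.5 for $M=\{\overline1\}$. $\square$

**Lemma 3.9.** *Let $\mathcal G(\mathbf a)<q(\mathbf a)$. An infinite minimal subshift $M\subset X^*_{\mathbf a}$ has tight constraints of both signs.*

*Proof.* We use a standard closing argument. By symmetry, suppose that no constraint of $M$ with sign $-$ is tight. The functions of these constraints then have a positive lower bound.

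Since $M$ is infinite and minimal and $\pi$ is injective, we can choose $\mathbf u\in M$ and $p\ge1$ so that $\delta=\pi(\sigma^p\mathbf u)-\pi(\mathbf u)$ is positive and arbitrarily small. Let $\mathbf z=\overline{u_1\cdots u_p}$. By (2.2),
$$\pi(\sigma^i\mathbf u)-\pi(\sigma^i\mathbf z)=\frac{\beta^i\delta}{\beta^p-1}\in(0,3\delta]\qquad(0\le i\le p).$$
For small $\delta$, the sequence $\mathbf z$ is therefore non-trivial and satisfies all inequalities (2.3) strictly. This contradicts Lemma 3.5. $\square$

*Proof of Proposition 3.2.* Write $\mathbf p=(\mathbf a,\mathcal G(\mathbf a))$. By Lemma 3.8, all tight constraints have the same index $k$.

Suppose first that $\mathcal G(\mathbf a)=q(\mathbf a)$. Every largest gap $g_j$ gives a tight constraint $(j,-,\overline0)$. So $g_k$ is the only largest gap, $h_k=1$, and $q=\psi_{(k,-,\overline0)}$ near $\mathbf a$. Assume that $\mathcal G(\mathbf a_i)<q(\mathbf a_i)$ for a sequence $\mathbf a_i\to\mathbf a$. By Lemma 3.5, $X^*_{\mathbf a_i}$ has a constraint $c_i$ with $\phi_{c_i}(\mathbf p)\le0$. Its tail is non-trivial and $h_k=1$, so its index is not $k$. A limit of the $c_i$ is then tight at $\mathbf a$ with index different from $k$, which is impossible. Thus $\mathcal G=q$ near $\mathbf a$.

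Suppose now that $\mathcal G(\mathbf a)<q(\mathbf a)$. By Lemmas 3.5 and 3.8, there are one or two tight constraints, and they have the same function. Let $\psi$ be the corresponding solution. Take $Y=Y_N(\mathbf a)$ with $N$ large, and a small neighbourhood $V$ of $\mathbf p$. Then the following hold at every point of $V$.

(i) The map $\pi$ is strictly increasing on $Y$. Indeed, the separation by $\eta/\beta$ in Lemma 3.6 leaves room for a small perturbation, and common prefixes may be removed.

(ii) A constraint of $Y$ has positive function if no constraint of its type is tight at $\mathbf a$. This follows by compactness.

By (i), for constraints $c,c'$ of $Y$ of the same type, the sign of $\phi_{c'}-\phi_c$ is constant on $V$.

Let $\mathbf b$ be close to $\mathbf a$. If a constraint $c'$ of $X_{\mathbf a}$ has the type of a tight constraint $c$, then $\phi_{c'}\ge\phi_c$ at $\mathbf p$, and hence on $V$. With (ii), this gives $X_{\mathbf a}\subset X(\mathbf b,\psi(\mathbf b))$. So $\mathcal G(\mathbf b)\le\psi(\mathbf b)$.

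Assume that this inequality is strict. If a constraint $c'$ of $X_{\mathbf b}\subset Y$ has the type of a constraint $c$ that is tight at $\mathbf a$, then $\phi_{c'}\ge0>\phi_c$ at $(\mathbf b,\mathcal G(\mathbf b))$. Hence $\phi_{c'}(\mathbf p)>0$. With (ii), all constraints of $X_{\mathbf b}$ have positive function at $\mathbf p$. But $X_{\mathbf b}$ is non-trivial, since $\mathcal G(\mathbf b)<q(\mathbf b)$, so this contradicts Lemma 3.5. Thus $\mathcal G=\psi$ near $\mathbf a$.

It remains to find a periodic tail. Take a minimal subshift $M\subset X^*_{\mathbf a}$. If there are two tight constraints, choose $M$ in the orbit closure of one of their tails. Then $M\subset\{0,d\}^{\mathbb N}$, so the letters $k-1$ and $k$ do not both occur in $M$. In either case $M$ has exactly one tight constraint, by Lemma 3.5. By Lemma 3.9, $M$ is a periodic orbit, and it contains the tail of that constraint. $\square$

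### 3.4 From differentiability to analyticity

We use the Denjoy–Clarkson theorem [3]: if $f$ is differentiable at every point of an interval, then the preimage of an open interval under $f'$ is empty or has positive measure.

*Proof of Proposition 3.3.* We first show that $\nabla\mathcal G$ is continuous at each $\mathbf a\in B$, with $\nabla\mathcal G(\mathbf a)\in\Lambda(\mathbf a)$. Choose a unit vector $\mathbf e$ such that the numbers $\ell\cdot\mathbf e$, $\ell\in\Lambda(\mathbf a)$, are distinct. Let $\varepsilon$ be so small that the intervals $I_\ell=[\ell\cdot\mathbf e-\varepsilon,\ell\cdot\mathbf e+\varepsilon]$ are disjoint. By Proposition 3.2 and Remark 3.4, there is a small open box $Z$ around $\mathbf a$, with one side parallel to $\mathbf e$, such that $\nabla\mathcal G$ is within $\varepsilon$ of $\Lambda(\mathbf a)$ on $Z\setminus E$.

The set $E$ is Lebesgue null. So, on almost every segment crossing $Z$ in direction $\mathbf e$, we have $\partial_{\mathbf e}\mathcal G\in\bigcup_\ell I_\ell$ almost everywhere. By the Denjoy–Clarkson and Darboux theorems, $\partial_{\mathbf e}\mathcal G$ stays in a single $I_\ell$ on such a segment. Its mean depends continuously on the segment, so $\ell$ is the same for all of them. Hence $|\nabla\mathcal G-\ell|\le\varepsilon$ almost everywhere on $Z$. Since $\mathcal G$ is locally Lipschitz and differentiable, this holds everywhere on $Z$. Letting $\varepsilon\to0$ proves the claim.

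If $\mathcal G=q$ on $B$, then differentiability forces the largest gap to be unique at each point. So $\mathcal G=1+1/g_k$ for a fixed $k$, which is the solution of a periodic equation.

Otherwise, let $U$ be a component of $B\cap\{\mathcal G<q\}$. For $\mathbf b\in U$, all tight constraints of slope $\nabla\mathcal G(\mathbf b)$ have the same function $\phi_{\mathbf b}$, by Lemma 3.8. View $\phi_c$ as a power series in $1/\beta$ whose coefficients are affine functions on $P_d$. Each coefficient is a locally constant function of $c$. By Remark 3.4 and the continuity of $\nabla\mathcal G$, each coefficient of $\phi_{\mathbf b}$ is locally constant in $\mathbf b$. Thus $\phi_{\mathbf b}$ does not depend on $\mathbf b\in U$. Applying Proposition 3.2 at a point of $U\setminus E$, we see that it equals $\phi_c$ for some $c=(k,\pm,\mathbf v)$ with $\mathbf v$ periodic and non-trivial.

Finally we show that $U=B$. If not, take $\mathbf b\in B\cap\partial U$, and let $g_j$ be a largest gap of $\mathbf b$. The inequality $\mathcal G\le1+1/g_j$ is an equality at $\mathbf b$, so the tight constraint $(j,-,\overline0)$ has slope $\nabla\mathcal G(\mathbf b)$. A limit of constraints with function $\phi_c$, taken from inside $U$, is tight at $\mathbf b$ with the same slope and has index $k$. By Lemma 3.8, $j=k$, so $h_k=1$ at $\mathbf b$. Now $\phi_c(\mathbf b,\mathcal G(\mathbf b))=0$ forces $\mathbf v$ to be trivial, a contradiction. $\square$

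*Proof of Theorem 2.* For $d\ge3$, Proposition 3.2 gives $\overline{\mathfrak N_d}\subset E\cup\partial P_d$. So $\dim_H\overline{\mathfrak N_d}\le d-2$ by Proposition 3.1, and Proposition 3.3 gives the assertion about components. For $d=2$, both statements follow from Theorem KLP–BS, since the corners accumulate at every point of $\mathfrak M$.

For the lower bound, use Lemma 2.4 with $n=4$. Let $2\le\beta_0\le2.1$, $x_0=1/(\beta_0^4-1)$ and $\gamma=\beta_0+(\beta_0-2)x_0$. At $(x_0,\beta_0)$, the hypotheses of the lemma hold and both inequalities in (2.5) are equalities. With $\gamma$ fixed and $x$ near $x_0$, we therefore have $\mathcal G=\max\{\psi_1(x),\psi_2(x)\}$, where
$$\psi_1=\Big(1+\frac1x\Big)^{1/4},\qquad\psi_2+\frac{\psi_2-1}{\psi_2^4-1}=\gamma+x.$$
As $\psi_1'(x_0)<0<\psi_2'(x_0)$, the alphabet lies in $\mathfrak N_d$. For $d=2$, take $\beta_0=2$. For $d\ge3$, varying $\beta_0\in(2,2.1)$ and the numbers $x_3,\dots,x_d$ with sum $\gamma-2$ gives a manifold of dimension $d-2$ in $\mathfrak N_d$. $\square$

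## 4 Variation of $\mathcal G(A)$

The estimate in Lemma 2.3 is one-sided: enlarging a small gap cannot increase $\mathcal G$ quickly. This controls the variation.

*Proof of Theorem 3.* Total variation is lower semicontinuous under pointwise limits, so we may assume that the endpoints $\mathbf a,\mathbf b$ of the segment lie in $P_d^\circ$. Let $\mathbf a(s)=(1-s)\mathbf a+s\mathbf b$ and $f(s)=-1/\mathcal G(\mathbf a(s))$. The function $f$ is Lipschitz, with values in $[-2/3,0]$.

On $[0,1/2]$, every gap satisfies $g_k'/g_k\ge-1/(1-s)\ge-2$. Lemma 2.3 gives $(\log\mathcal G)'\le\mathcal G+2$, and hence $f'\le7/3$, almost everywhere. Therefore
$$\int_0^{1/2}|f'|=2\int_0^{1/2}\max\{f',0\}+f(0)-f(1/2)\le\frac73+\frac23=3.$$
Exchanging $\mathbf a$ and $\mathbf b$ gives the same bound on the other half.

Next, regard $\mathcal G$ and $q$ as functions of unnormalised gaps $(g_1,\dots,g_d)\in(0,\infty)^d$, homogeneous of degree zero. We work in the region $1/2\le\sum_kg_k\le3$, where $q$ is Lipschitz, and let constants depend on $d$.

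Changing $g_m$ by $\varepsilon$ moves the normalised alphabet by $O(\varepsilon)$. If $g_m$ increases, Lemma 2.3 applies with $K=1+O(\varepsilon)$. If $g_m$ decreases, all other normalised gaps grow, so it applies with $K=g_m/(g_m-\varepsilon)$. In the latter case we can even take $K=1$ unless $h_m\ge\eta$, and $h_m\ge\eta$ implies $q-\mathcal G\le2d^2g_m$. So there is a constant $C$ such that, wherever the derivative exists,
$$-\frac C{g_m}\le\partial_m\mathcal G\le C,\qquad\text{and}\qquad|\partial_m\mathcal G|\le C\ \text{ if }q-\mathcal G>Cg_m.\tag{4.1}$$

Fix the other gaps, with sum in $[1/2,2]$, and let $g_m$ run through $[r,2r]$, where $r\le1/4$. The function $w=\min\{q-\mathcal G,3Cr\}$ takes values in $[0,3Cr]$, and $w'$ is bounded below by a constant. Hence $\int_r^{2r}|w'|=O(r)$. By (4.1), $|\partial_m\mathcal G|\le|w'|+O(1)$ almost everywhere, and so
$$\int_r^{2r}|\partial_m\mathcal G|^p\,dg_m\le\Big(\frac Cr\Big)^{p-1}O(r)=O(r^{2-p}).$$
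For $p<2$, this is summable over $r=2^{-i}$. Also, $\partial_m\mathcal G$ is bounded for $g_m\ge1/2$. By Fubini's theorem, $\nabla\mathcal G$ lies in $L^p$ on $\{1\le\sum_kg_k\le2\}$, and by homogeneity also on $P_d^\circ$.

Finally, Lemma 2.5 and the Cauchy–Schwarz inequality give
$$\int_{J_n}|\partial_x\mathcal G|^2\,dx\ge\frac{(\gamma^{-n}/4)^2}{|J_n|}\asymp\frac1n.$$
The sum over $n$ diverges for every choice of $x_3,\dots,x_d$ in Section 2.3. The parameters $(x,x_3,\dots,x_d)$ are bi-Lipschitz coordinates on the corresponding part of $P_d^\circ$. So $\nabla\mathcal G$ is not in $L^2(P_d^\circ)$, and hence not in $L^p(P_d^\circ)$ for any $p\ge2$. $\square$

## 5 Behaviour under a change of size

*Proof of Theorem 4.* We may normalise all alphabets to have extreme digits $0$ and $1$. Let $\mathbf b\in P_d$ list the digits of $A$ with repetitions, and let $R$ be the set of repeated digits. Then $q(\mathbf b)=q(A)$.

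Let $\beta<q(A)$. If $g_k(\mathbf b)=0$, then (2.3) excludes the letters $k-1$ and $k$ from $X^*(\mathbf b,\beta)$. For a digit that is not repeated, condition (2.3) is the same as for $A$. Thus $X^*(\mathbf b,\beta)$ corresponds to the sequences of $X^*(A,\beta)$ that avoid $R$. By Lemma 2.1 and Theorem P, $\mathcal G(\mathbf b)=\mathcal G_R(A)$.

Now let $A_n\to A$, and replace each digit of $A_n$ by the nearest digit of $A$. For large $n$, this gives a list $\mathbf b_n$ as above, whose distance from $A_n$ tends to zero. By (1.1), $1/\mathcal G(A_n)-1/\mathcal G(\mathbf b_n)\to0$, whatever the sizes of the $A_n$. So every limit point of $\mathcal G(A_n)$ is one of the finitely many numbers $\mathcal G_R(A)$. Each of these occurs: double the digits in $R$, and approximate the resulting point of $P_d$ from $P_d^\circ$.

The smallest of these numbers is $\mathcal G_\emptyset(A)=\mathcal G(A)$, and the largest is $\mathcal G_A(A)=q(A)$. This gives the last assertion. $\square$
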